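# Markovian Models of Dynamical Systems with the Optimal Number of States

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many states a Markov generator needs in order to reproduce the transition probabilities of a coarse-grained dynamical system. Consider any stationary system partitioned into $n$ cells with mean residence times at least $\tau$, and a time horizon $T=K\tau$. At any fixed accuracy, we construct from sampled trajectories a generator with $O(nK^2\log(nK))$ states that is accurate at every lag up to $T$. If the system has relaxed by time $T$, the generator can be made accurate at all lags. We then exhibit a deterministic flow for which every accurate generator has at least a constant times $nK^2\log K$ states. For a sufficiently large fixed number of cells and a sufficiently small fixed error, the worst-case size is therefore of order $K^2\log K$. We also show that quasi-periodic motion with $d$ badly approximable frequencies requires exactly the order $T^{2d/(d+1)}$.

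## 1. Introduction

Much of what can be measured about a chaotic or noisy system is statistical. One divides state space into cells and records the probability $P_{ij}(t)$ of passing from cell $i$ to cell $j$ in time $t$. A Markov generator is a convenient summary of these data, because one matrix then describes every timescale and defines a process that can be simulated. However, the sequence of visited cells is rarely Markovian.

Giorgini, Souza and Schmid [1] estimate a generator from residence times, keep its eigenvectors, and refit its eigenvalues to autocorrelation functions. This improves the agreement with $P_{ij}(t)$ in their numerical example. The method has no error bound, and it does not constrain the refitted jump rates to be nonnegative. Crommelin and Vanden-Eijnden [2] impose that constraint, also with one state per cell.

Rigorous results have mostly required additional structure. For reversible dynamics there are bounds in terms of projection or Nyström errors [3, 4], and state counts for exact relaxation models [5]. Diffusions satisfying Lyapunov conditions can be approximated by finite hidden Markov models [6]. Delay embedding, mentioned in [1], applies to any system, but its size grows exponentially with the memory.

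We allow each cell to contain several states and answer two questions:

1. Does every stationary system have a generator of moderate size that reproduces its transition probabilities over a prescribed range of timescales?
2. What is the smallest size for which this can be guaranteed?

For the first question, we close a small number of trajectory windows into cycles and traverse them with a Poisson clock. The ingredients are classical: Erlang stages, importance sampling in the style of [7], and matrix concentration [8]. No reversibility, spectral gap or separation of scales is assumed.

For the second question, we build on known limits to the coherence of Markov chains. A single oscillation requires a number of states proportional to its lifetime in periods [9, 10]; see [11] for the analogous fact about waiting times. The closest earlier work is that of Baumann and Linnhoff-Popien [12], who proved that the costs of different oscillatory eigenvalues add up.

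Their theorem does not bound the size of an approximate model. Such a model need not have eigenvalues near those of the system. Moreover, at error $\varepsilon$ a normalized correlation function displays at most $1/\varepsilon$ spectral lines of weight above $\varepsilon$, however large $K$ is. We overcome the first obstacle by extending their count to approximate eigenvectors. We overcome the second with a flow whose transition probabilities force every model to pass a linearity test in the sense of Blum, Luby and Rubinfeld [13]. To our knowledge, the resulting matching bounds are new.

Section 2 gives the setting and the main statements. Section 3 constructs the generator, and Section 4 counts the modes a generator can carry. Section 5 collects the construction as a procedure. Section 6 treats quasi-periodic flows and the extremal flow.

## 2. Mathematical background

Let $Y_t\in\{1,\dots,n\}$ be the cell occupied at time $t$ by a stationary system, deterministic or stochastic. Put $\pi_i=\Pr(Y_0=i)>0$, $D=\operatorname{diag}(\pi)$, and

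$$C_{ij}(t)=\Pr(Y_0=i,\,Y_t=j),\qquad P(t)=D^{-1}C(t),\qquad R(t)=D^{-1/2}C(t)D^{-1/2}.$$

Write $\|\cdot\|_\pi$ for the operator norm on $L^2(\pi)$ and $P^\infty=\mathbf 1\pi^{\mathsf T}$. By Cauchy–Schwarz, $\|P(t)\|_\pi=\|R(t)\|\le1$ and $\|P(t)-P^\infty\|_\pi\le1$.

A *model with $N$ states* consists of three objects:

- an $N\times N$ generator $Q$, with nonnegative off-diagonal entries and zero row sums;
- a stationary distribution $\mu>0$ of $Q$;
- an assignment of states to cells under which cell $i$ has mass $\pi_i$.

Let $Z_t$ be the stationary chain, $\hat Y_t$ its cell, and $\hat P(t)$ the transition matrix between cells. The model has *accuracy $\varepsilon$ on $[0,T]$* if $\|\hat P(t)-P(t)\|_\pi\le\varepsilon$ throughout this interval. Equivalently, for all functions $f,g$ on the cells and all $0\le t\le T$,

$$\big|\mathbb E\,\bar f(\hat Y_0)g(\hat Y_t)-\mathbb E\,\bar f(Y_0)g(Y_t)\big|\le\varepsilon\|f\|_{L^2(\pi)}\|g\|_{L^2(\pi)}.\tag{1}$$

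The fast timescale is measured by $\rho(s)=\max_i(1-P_{ii}(s))$. If cell $i$ has mean residence time $\tau_i$, exits from it occur at mean rate $\pi_i/\tau_i$. Hence

$$\rho(s)\le s/\tau\qquad(s\ge0)\tag{2}$$

holds with $\tau=\min_i\tau_i$.

**Theorem 1.** *There are absolute positive constants $c,C,n_0,K_0,\varepsilon_0$ with the following properties.*

*(a) Let $K\ge1$ and $0<\varepsilon\le1/2$. Every stationary process on at most $n$ cells that satisfies (2) has an irreducible model of accuracy $\varepsilon$ on $[0,K\tau]$ with*
$$N\le C\varepsilon^{-5}\,nK^2\log(nK/\varepsilon).$$

*(b) For $n\ge n_0$ and $K\ge K_0$, there is a measure-preserving flow with a partition into at most $n$ cells, satisfying (2), such that every model of accuracy $\varepsilon_0$ on $[0,K\tau]$ has*
$$N\ge c\,nK^2\log K.$$

For fixed $\varepsilon\le\varepsilon_0$, the bounds agree up to a constant factor whenever $n\ge n_0$ is at most a fixed power of $K$.

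The construction needs only the following continuity property.

**Lemma 2.** *The function $\rho$ is subadditive, and $\|R(t+s)-R(t)\|\le2\rho(s)$ for $s,t\ge0$.*

*Proof.* If $Y_0=i$ and $Y_{s+s'}\ne i$, then either $Y_s\ne i$, or $Y_s=i$ and $Y_{s+s'}\neq i$. Subadditivity follows by stationarity.

The events $\{Y_0=i\}$ and $\{Y_s=i\}$ have a symmetric difference of probability at most $2\rho(s)\pi_i$. Put $\Delta=C(t+s)-C(t)$. Moving the first of the two times gives $\sum_j|\Delta_{ij}|\le2\rho(s)\pi_i$. Moving the second gives $\sum_i|\Delta_{ij}|\le2\rho(s)\pi_j$. Cauchy–Schwarz now yields $\|D^{-1/2}\Delta D^{-1/2}\|\le2\rho(s)$. ∎

## 3. A Window Construction of the Generator

Fix $0<\varepsilon\le1/2$, and let $0<\sigma\le T$ be such that $\rho(s)\le\varepsilon$ for $s\le\sigma$. This formulation also covers diffusions, for which (2) fails because of boundary recrossings. Set

$$h=\frac{\sigma^2}{T},\qquad J=\Big\lceil\frac{T^2}{\varepsilon\sigma^2}\Big\rceil,\qquad m=\Big\lceil\frac{4n}{\varepsilon^2}\log(4nJ)\Big\rceil.\tag{3}$$

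**Theorem 3.** *There is an irreducible model with at most $mJ+n$ states and accuracy $11\varepsilon$ on $[0,T]$. If also $\|P(t)-P^\infty\|_\pi\le\varepsilon$ for all $t\ge T$, then accuracy $11\varepsilon$ on $[0,\infty)$ is attained with the number of states obtained by replacing $T$ in (3) by $T'=T\varepsilon^{-1}\log(1/\varepsilon)$.*

Theorem 1(a) follows by applying this with $\varepsilon/11$ in place of $\varepsilon$ and $\sigma=\varepsilon\tau/11$. The rest of this section proves Theorem 3.

### 3.1 Sampling the windows

A *window* is the word $W=(Y_0,Y_h,\dots,Y_{(J-1)h})$, indexed cyclically by $\mathbb Z_J$. For integers $k\ge0$ define

$$C^W_k(i,j)=\tfrac1J\#\{l\in\mathbb Z_J:W_l=i,\ W_{l+k}=j\},\qquad R^W_k=D^{-1/2}C^W_kD^{-1/2}.$$

For $k<J$, exactly $k$ of the pairs wrap around the end of the window, so

$$\mathbb E R^W_k=(1-k/J)\,R(kh)+(k/J)\,R((J-k)h)^{\mathsf T}.$$

Consequently $\|\mathbb ER_k^W\|\le1$ and $\|\mathbb ER^W_k-R(kh)\|\le2k/J$ for every $k\ge0$.

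The weight $w(W)=\operatorname{tr}R_0^W$ is positive and has mean $n$. Draw $W$ from the law of windows reweighted by $w/n$, and put $A_k=nR^W_k/w(W)$. Under the new law, $A_k$ has mean $\mathbb ER_k^W$.

The row and column sums of $C_k^W$ are the diagonal entries of $C_0^W$. Therefore $A_k=A_0^{1/2}U_kA_0^{1/2}$ with $\|U_k\|\le1$. Since $A_0$ is diagonal, nonnegative and of trace $n$,

$$\|A_k\|\le n,\qquad A_kA_k^{\mathsf T}\preceq nA_0,\qquad A_k^{\mathsf T}A_k\preceq nA_0,\qquad \mathbb EA_0=I.$$

We use the matrix Bernstein inequality [8, Corollary 6.2.1]. Suppose that a random $n\times n$ matrix $A$ satisfies $\|A\|\le b$ and $\|\mathbb EAA^{\mathsf T}\|,\|\mathbb EA^{\mathsf T}A\|\le v$. Then the average $\bar A$ of $m$ independent copies obeys

$$\Pr(\|\bar A-\mathbb EA\|\ge\varepsilon)\le2n\exp\Big(-\frac{m\varepsilon^2/2}{v+2b\varepsilon/3}\Big).$$

Take $b=v=n$ and a union bound over the $J$ cyclic lags. With probability at least $1/2$, independent windows $W^1,\dots,W^m$ satisfy

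$$\|\bar A_k-\mathbb ER_k^W\|\le\varepsilon\quad\text{for all }k.\tag{4}$$

Fix such a sample.

### 3.2 From windows to a generator

For each window $W^a$, take a directed cycle of $J$ states with all jump rates equal to $1/h$. Assign its $l$th state to cell $W^a_l$. Spread the mass $n/[(1+\varepsilon)\,m\,w(W^a)]$ uniformly over this cycle.

Cell $i$ now has mass $\pi_i(\bar A_0)_{ii}/(1+\varepsilon)$. By (4), this falls short of $\pi_i$ by an amount in $[0,2\varepsilon\pi_i]$. Place each positive deficit on one extra state with no jumps. The result is a model with exact cell masses.

The number $\xi$ of jumps along a cycle in time $t$ is Poisson with mean $t/h$. The model's normalized matrix is therefore

$$\hat R(t)=(1+\varepsilon)^{-1}\,\mathbb E_\xi\bar A_\xi+\Delta_0,\qquad\|\Delta_0\|\le2\varepsilon,$$

where $\Delta_0$ comes from the extra states. We have $\|\bar A_k\|\le1+\varepsilon$, and subadditivity gives $\rho(s)\le\varepsilon(1+s/\sigma)$. Thus (4) and Lemma 2 imply, for $t\le T$,

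$$\|\hat R(t)-R(t)\|\le4\varepsilon+\frac{2\,\mathbb E\xi}{J}+2\,\mathbb E\rho(|\xi h-t|)\le4\varepsilon+\frac{2t}{hJ}+2\varepsilon\Big(1+\frac{\sqrt{th}}{\sigma}\Big)\le10\varepsilon.$$

Finally add $r(\mathbf 1\mu^{\mathsf T}-I)$ to the generator, with $r=\varepsilon/T$. This resets the chain to equilibrium at rate $r$ and makes it irreducible. It replaces $\hat P(t)$ by $e^{-rt}\hat P(t)+(1-e^{-rt})P^\infty$, which adds at most $\varepsilon$ to the error on $[0,T]$.

For the all-time statement, build the cycles for the horizon $T'$ and keep $r=\varepsilon/T$. The error at time $t$ is at most

$$e^{-rt}\|\hat P(t)-P(t)\|_\pi+(1-e^{-rt})\|P^\infty-P(t)\|_\pi,$$

where $\hat P$ refers to the chain without resets. The second term never exceeds $\varepsilon$. The first is at most $10\varepsilon$ for $t\le T'$ and at most $2\varepsilon$ afterwards. ∎

## 4. A Count of the Coherent Modes of a Generator

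Let $Q$ be any generator on $N$ states with stationary distribution $\mu>0$. Inner products and adjoints are those of complex $L^2(\mu)$. Define

$$\mathcal E(f)=-\operatorname{Re}\langle f,Qf\rangle=\tfrac12\sum_{x,y}\mu_xQ_{xy}|f(y)-f(x)|^2,\qquad\mathcal J(f)=\operatorname{Im}\langle f,Qf\rangle.$$

These forms measure damping and rotation, respectively. The next lemma is contained, with a better constant, in the proof of the main theorem of [12]. We include a short proof based on the same matrix-tree identity.

**Lemma 4.** *Let $\Gamma\ge1$. If $\mathcal J(f)>\Gamma\mathcal E(f)$ for all nonzero $f$ in a subspace, that subspace has dimension at most $N/(\Gamma\log2)$.*

*Proof.* Adding resets at a small rate preserves the hypothesis, so assume $Q$ irreducible. Split $-\operatorname{diag}(\mu)Q=S+A$ into symmetric and antisymmetric parts. Both have zero row sums, and $|A_{xy}|\le-S_{xy}$ for $x\ne y$. In Euclidean notation, $\mathcal E(f)=f^*Sf$ and $\mathcal J(f)=f^*(iA)f$. Both forms are unchanged when a constant is added to $f$.

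Delete the row and column of one state to obtain $S_0\succ0$ and $A_0$. Let $\pm i\sigma_j$, with $\sigma_j>0$, be the nonzero eigenvalues of $S_0^{-1/2}A_0S_0^{-1/2}$. The dimension in question is at most $p=\#\{j:\sigma_j>\Gamma\}$.

Take $z=1/\Gamma$. By the directed matrix-tree theorem, $\det(S_0+zA_0)$ is the sum, over spanning trees oriented toward the deleted state, of the products of the edge weights $-S_{xy}-zA_{xy}$. Each weight lies between $0$ and $(1+z)|S_{xy}|$. Hence

$$2^p\le\prod_j(1+z^2\sigma_j^2)=\frac{\det(S_0+zA_0)}{\det S_0}\le(1+z)^{N-1}\le e^{N/\Gamma}.\qquad∎$$

We need a version for approximate eigenvectors, with multiplicities and without assuming that $Q$ is normal. Let $V(\omega,\gamma)$ be the span of the right singular vectors of $Q-i\omega$ whose singular values are at most $\gamma$.

**Proposition 5.** *Let $0<\gamma\le\Omega/4$, and let $\omega_1<\dots<\omega_p$ be points of $[\Omega,2\Omega]$ at mutual distances at least $\gamma$. Then*

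$$N\ge\frac{1}{30000}\,\frac\Omega\gamma\sum_l\dim V(\omega_l,\gamma).$$

*Proof.* Put $\nu_l=\dim V(\omega_l,\gamma)$ and $\nu=\sum\nu_l$. Let $F_l$ be an isometry of $\mathbb C^{\nu_l}$ onto $V(\omega_l,\gamma)$, so that $QF_l=i\omega_lF_l+r_l$ with $\|r_l\|\le\gamma$. With $F=[F_1,\dots,F_p]$, define the Hermitian block matrices

$$E=-\tfrac12F^*(Q+Q^*)F\succeq0,\qquad H=\tfrac1{2i}F^*(Q-Q^*)F.$$

Their diagonal blocks satisfy $E_{ll}\preceq\gamma I$ and $\frac12\Omega I\preceq H_{ll}\preceq3\Omega I$. Since $E\succeq0$, every block of $E$ has norm at most $\gamma$.

For $l\ne k$, put $G_{lk}=F_l^*F_k$. Then

$$-2E_{lk}=i(\omega_k-\omega_l)G_{lk}+F_l^*r_k+r_l^*F_k,$$
$$2iH_{lk}=i(\omega_k+\omega_l)G_{lk}+F_l^*r_k-r_l^*F_k.$$

The first identity gives $\|G_{lk}\|\le4\gamma/|\omega_k-\omega_l|$. The second then gives

$$\|H_{lk}\|\le\frac{9\Omega\gamma}{|\omega_k-\omega_l|}\le\frac{9\Omega}{|k-l|}.$$

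A block in row $l$ has rank at most $\nu_l$, so the Frobenius norm satisfies

$$\|H\|_F^2\le\nu\Omega^2(9+27\pi^2)\le300\,\nu\Omega^2.$$

Take $\Gamma=\Omega/(4\gamma)$. Let $\Pi$ project onto the positive spectral subspace of $H-\Gamma E$, and let $p_+$ be its rank. Then

$$\tfrac14\nu\Omega\le\operatorname{tr}(H-\Gamma E)\le\operatorname{tr}\Pi(H-\Gamma E)\le\operatorname{tr}\Pi H\le\sqrt{p_+}\,\|H\|_F,$$

so $p_+\ge\nu/4800$. The map $F$ is injective on the range of $\Pi$, and $\mathcal J>\Gamma\mathcal E$ on the nonzero vectors of its image. Lemma 4 completes the proof. ∎

Approximate eigenvectors will be produced by time averaging.

**Lemma 6.** *Suppose $\|e^{t(Q-i\omega)}g-g\|\le\eta$ for $0\le t\le1/\gamma$. Then $\operatorname{dist}(g,V(\omega,\gamma))\le2\eta$.*

*Proof.* Put $f=\gamma\int_0^{1/\gamma}e^{t(Q-i\omega)}g\,dt$. Then $\|f-g\|\le\eta$ and $\|(Q-i\omega)f\|\le\gamma\eta$. The second bound shows that the component of $f$ orthogonal to $V(\omega,\gamma)$ has norm at most $\eta$. ∎

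## 5. Methodology

Given a partition, for example one produced by the clustering method of [1], the construction has four steps.

1. Compute $\pi$ and a time $\sigma$ below which $\rho\le\varepsilon$. Set $h,J,m$ by (3).
2. Draw $m$ windows with probabilities proportional to $w(W)$, which favors visits to rare cells. Check (4) and redraw if necessary. At most two attempts are needed on average.
3. Close the windows into cycles with rate $1/h$, and correct the cell masses.
4. Add resets at rate $\varepsilon/T$.

The generator is a sparse matrix plus a matrix of rank one. A finite record, extended periodically and started at a uniform random time, is itself a stationary process. The guarantee therefore applies directly to its empirical transition probabilities. The sampling error of the record relative to the underlying system is a separate matter.

The proof also explains the size of the model. The factor $n\log(nK)$ counts the windows, and one factor $K$ resolves each window. The other factor $K$ keeps the fluctuation $\sqrt{Th}$ of the Poisson clock below $\sigma$. Section 6.2 shows that none of these costs can be avoided in general.

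## 6. Results

We first treat a familiar family with its natural partition, and then the flow that proves Theorem 1(b).

### 6.1 Quasi-periodic flows

Consider $\dot\theta=\alpha$ on $\mathbb R^d/\mathbb Z^d$, with the uniform measure and a partition into $q^d$ equal cubes. Assume that

$$|k\cdot\alpha|\ge c_0|k|^{1-d}\qquad(k\in\mathbb Z^d\setminus\{0\})\tag{5}$$

for some $c_0>0$. For $d=2$, an example is $\alpha=(1,\sqrt2)$. In this subsection, implied constants may depend on $d,\alpha,q,\varepsilon$, but not on $T$.

**Theorem 7.** *Let $q$ be sufficiently large and $\varepsilon$ sufficiently small in terms of $d$. As $T\to\infty$, the smallest model of accuracy $\varepsilon$ on $[0,T]$ has $N\asymp T^{2d/(d+1)}$ states.*

*Proof of the lower bound.* Let $g_j$ be the value of $e^{2\pi i\theta_j}$ at the center of the current cell. For the flow, $|g_j(Y_t)-e^{2\pi i\alpha_jt}g_j(Y_0)|\le2\pi/q$. By (1) and Jensen's inequality, any accurate model satisfies

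$$\|e^{t(Q-2\pi i\alpha_j)}g_j-g_j\|^2\le\delta:=4\pi^2/q^2+2\varepsilon\qquad(t\le T).$$

Define $f_j=T^{-1}\int_0^Te^{t(Q-2\pi i\alpha_j)}g_j\,dt$. Then $\|f_j-g_j\|^2\le\delta$. Pointwise, $|f_j|\le1$ and $|(Q-2\pi i\alpha_j)f_j|\le2/T$. In particular, $\mathcal E(f_j)\le2/T$.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,1/4]$ and equals one on $[1/2,\infty)$. For $k\in\mathbb Z^d$ with $|k|_\infty\le m$, put

$$\Psi_k(z)=\prod_j\chi(|z_j|)\,(z_j/|z_j|)^{k_j},\qquad u_k=\Psi_k(f_1,\dots,f_d),\qquad\omega_k=2\pi k\cdot\alpha.$$

Then $|u_k|\le1$, and $\|u_k\|^2\ge1-4d\delta\ge1/4$ when $\delta$ is small.

On the unit polydisc, the first and second derivatives of $\Psi_k$ are $O(m)$ and $O(m^2)$. Its derivative in the direction $(2\pi i\alpha_jz_j)_j$ is $i\omega_k\Psi_k$. Applying Taylor's formula to each jump and averaging over $\mu$ gives

$$\|(Q-i\omega_k)u_k\|_{L^1(\mu)}\lesssim\frac mT+m^2\sum_j\mathcal E(f_j)\lesssim\frac{m^2}T.$$

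The semigroup contracts both $L^1$ and $L^\infty$, so $\|e^{t(Q-i\omega_k)}u_k-u_k\|^2\lesssim m^2t/T$. With $\gamma=C_1m^2/T$ and $C_1$ large, Lemma 6 shows that $V(\omega_k,\gamma)\ne\{0\}$.

For $\Omega=\pi m|\alpha|_\infty/2$, there are $\gtrsim m^d$ of these vectors $k$ with $\omega_k\in[\Omega,2\Omega]$. By (5), their frequencies are separated by $\gtrsim m^{1-d}$. The separation exceeds $\gamma$ if $m=\lfloor c_1T^{1/(d+1)}\rfloor$ with $c_1$ small. Proposition 5 now gives

$$N\gtrsim m^d\,\Omega/\gamma\asymp m^{d-1}T\asymp T^{2d/(d+1)}.$$

*Proof of the upper bound.* After a rescaling of time and, if needed, a reflection, assume $\alpha=(1,\beta)$. Suppose first that $d\ge2$, and put $d'=d-1$.

For a large number $B$, Dirichlet's theorem gives $1\le p\le B$ and $a\in\mathbb Z^{d'}$ with $|p\beta-a|_\infty\le B^{-1/d'}$. The lattice $\Lambda=\mathbb Z^{d'}+\mathbb Za/p$ has covolume at least $1/p$. A nonzero vector $k$ in its dual has $k\cdot a/p\in\mathbb Z$, so (5) implies

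$$|k|^{-d'}\lesssim|k\cdot(\beta-a/p)|\lesssim|k|\,B^{-1/d'}/p.$$

Minkowski's theorem supplies such a vector with $|k|\lesssim p^{1/d'}$. Hence $p\gtrsim B$, and every nonzero dual vector has length $\gtrsim B^{1/d'}$.

By transference, the product of the first minimum of the dual lattice and the last minimum of $\Lambda$ is bounded in terms of the dimension [14]. Thus $\Lambda$ contains independent vectors $w_1,\dots,w_{d'}$ of length $\lesssim B^{-1/d'}$. Their determinant has modulus at least $1/B$. Cramer's rule gives

$$\beta-a/p=\sum_ic_iw_i,\qquad|c_i|\lesssim1/B.$$

For an integer $J$, consider the subgroup of the torus generated by $v=(1,a/p)/J$ and $\{0\}\times\Lambda$. It has at most $Jp$ elements and covering radius $\lesssim J^{-1}+B^{-1/d'}$. On this subgroup, jump by $v$ at rate $J$ and by $\operatorname{sign}(c_i)(0,w_i)$ at rate $|c_i|$.

The uniform distribution is stationary for this walk. Its displacement in time $t$ has mean $t\alpha$ and variance $\lesssim t(J^{-1}+B^{-1-2/d'})$. Choose $J=\lceil AT\rceil$ and $B=(AT)^{(d-1)/(d+1)}$, so that the variance is $\lesssim1/A$ on $[0,T]$. For $d=1$, use only the jump $1/J$.

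Adding a uniform point of a Voronoi cell to the initial state gives a uniform point of the torus, from which we start the flow. By Chebyshev's inequality, the walk and the flow occupy the same cell at any given $t\le T$ with probability as close to one as desired, provided $A$ is a large enough constant. Correcting the cell masses as in Section 3.2 gives accuracy $\varepsilon$ with $O(T^{2d/(d+1)})$ states. ∎

A periodic orbit thus costs order $T$, two frequencies cost $T^{4/3}$, and three cost $T^{3/2}$. The exponent tends to two as $d$ grows, but the number of cells grows with it. The next flow reaches the full order $K^2\log K$ with a fixed number of cells.

### 6.2 An extremal flow

#### 6.2.1 The flow and its partition

Let $q$ be a large integer, to be fixed at the end, and let $M$ be a multiple of $q$. Put

$$\delta=1/q,\qquad L=q^2M,\qquad T_0=ML^2,\qquad T=2T_0,\qquad\zeta^u=e^{2\pi iu/M}.$$

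Constants in $O(\cdot)$ are now absolute. In particular, they do not depend on $q$, $M$ or $n$.

The state consists of $\theta\in(\mathbb R/M\mathbb Z)^3$ and $\kappa\in\mathbb Z_M$, with the uniform measure. The motion is

$$\dot\theta=\alpha=(1,L^{-1},L^{-2}),\qquad\kappa\text{ constant}.$$

Write $X=\lfloor\theta\rfloor\in\mathbb Z_M^3$ and $\varphi=\theta-X\in[0,1)^3$. The label $Y$ has two parts. Its *fine part* is $(\lfloor q\varphi_j\rfloor)_{j=1}^3$. Its *phase part* consists of the eight numbers

$$w_i=\zeta^{X_i}\ \ (i=1,2,3),\qquad b_{ij}=b_{ji}=\zeta^{X_iX_j}\ \ (i<j),\qquad u_1=\zeta^{\kappa X_1},\quad u_3=\zeta^{\kappa X_3},$$

each rounded to a nearest $q$th root of unity. There are at most $n_0=q^{11}$ labels.

To obtain the dependence on $n$, append an independent, time-constant tag $S$, uniform on $n'=\lfloor n/n_0\rfloor$ values. The cells are the pairs $(Y,S)$ of positive probability.

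Given the cell, $\varphi$ is uniform on a cube of side $1/q$, and the cell cannot change before $\varphi$ leaves that cube. Hence (2) holds with $\tau=1/(3q)$, and

$$T/\tau=6q^5M^3.\tag{6}$$

For $x\in\mathbb Z_M^3$, represented in $\{0,\dots,M-1\}^3$, define the lag

$$\ell(x)=x_1+x_2L+x_3L^2\le T_0.$$

Modulo $M$, the vector $\ell(x)\alpha-x$ has first coordinate zero and its other coordinates in $[0,q^{-2}]$. Therefore:

> **Shift property.** Outside an event of probability $2\delta$, a time shift by $\ell(x)$ adds $x$ to $X$ and preserves the fine part.

#### 6.2.2 Transition probabilities force many frequencies

Let $(\tilde Y_t)_{0\le t\le T}$ be any process of labels, not necessarily Markovian or stationary. Assume only that

$$(\tilde Y_s,\tilde Y_t)\text{ and }(Y_s,Y_t)\text{ have laws within }O(\delta)\text{ in total variation, for all }s,t.\tag{7}$$

For random variables of modulus one, write $U\approx U'$ if $\mathbb E|U-U'|^2=O(\delta)$, uniformly in all indices. A bounded number of such relations can be multiplied, divided or chained.

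Let $e_1,e_2,e_3$ be the coordinate vectors. With $j\equiv i+1\pmod3$ and $0\le t\le T_0$, define

$$F_{i,m}[t]=\frac{b_{ij}(\tilde Y_{t+\ell(me_j)})}{b_{ij}(\tilde Y_t)},\qquad B_h[t]=\frac{u_1(\tilde Y_{t+\ell(he_1)})}{u_1(\tilde Y_t)}.$$

For the flow itself these are approximately $\zeta^{mX_i}$ and $\zeta^{\kappa h}$. Their evolution involves four times, whereas (7) constrains only two. The next lemma shows that it is nevertheless determined.

**Lemma 8.** *Under (7), for $0\le t\le T_0$, integers $0\le m\le2\delta M$, and distinct $h,h'\in\mathbb Z_M$,*

$$F_{i,m}[t]\approx\zeta^{m\alpha_it}F_{i,m}[0],\qquad B_h[t]\approx B_h[0],\qquad\mathbb E|B_h[0]-B_{h'}[0]|^2\ge2-O(\delta).$$

*Proof.* For $x\in\mathbb Z_M^3$, write $w_i(x),b_{ij}(x),u_i(x)$ for the phases of $\tilde Y_{\ell(x)}$. Consider an identity between products of boundedly many phases at *two* points $x,x'$. If it holds for the exact phases of $X+x$ and $X+x'$, then it holds here in the sense of $\approx$. This follows from the shift property, the rounding error $O(\delta)$, and (7).

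*Step 1: differences depend on one coordinate.* Let $\{i,j,k\}=\{1,2,3\}$, and put $\beta=b_{ij}$ and $\beta'=b_{kj}$. For all $x$ and $s$ we have the two-point relations

$$\beta(x+se_k)\approx\beta(x),\qquad\beta'(x+se_i)\approx\beta'(x),\qquad(\beta\beta')(x+se_i-se_k)\approx(\beta\beta')(x).$$

The last one holds because the exact product is $\zeta^{(X_i+X_k)X_j}$. Together they give

$$\frac{\beta(x+se_i)}{\beta(x)}\approx\frac{\beta'(x)}{\beta'(x-se_k)}.$$

Up to $\approx$, the left side is independent of $x_k$ and the right side is independent of $x_i$. Hence this quotient depends only on $x_j$.

Exchanging $i$ and $j$ shows that $F_{i,m}(x):=\beta(x+me_j)/\beta(x)$ satisfies

$$F_{i,m}(x)\approx F_{i,m}(x_ie_i).\tag{8}$$

The same argument applies to the pair $u_1,u_3$, both of which are also invariant in the direction $e_2$. It shows that $B_h(x):=u_1(x+he_1)/u_1(x)$ satisfies

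$$B_h(x)\approx B_h(0).\tag{9}$$

*Step 2: each row is a character.* For $y\in\mathbb Z_M$, put $c_y(s)=\beta(se_i+ye_j)/\beta(ye_j)$. By Step 1, $c_y(s+s')\approx c_y(s)c_y(s')$.

We use the Fourier analysis of the linearity test [15]. For a fixed realization, let $\eta$ be the average over $s,s'$ of $|c_y(s+s')-c_y(s)c_y(s')|^2$. With $\hat c(k)=M^{-1}\sum_sc_y(s)\zeta^{-ks}$, Parseval's identity gives

$$1-\eta/2=\sum_k|\hat c(k)|^2\operatorname{Re}\hat c(k)\le\max_k\operatorname{Re}\hat c(k).$$

A maximizing index $k_y$ therefore satisfies $M^{-1}\sum_s|c_y(s)-\zeta^{k_ys}|^2\le\eta$, and $\mathbb E\eta=O(\delta)$. For a fixed $s$, use $c_y(s)\approx c_y(s+s')/c_y(s')$ with an independent uniform $s'$. This yields

$$c_y(s)\approx\zeta^{k_ys}\qquad\text{for every }y,s.\tag{10}$$

*Step 3: identification of the characters.* By (8), for all $y,m,s\in\mathbb Z_M$,

$$\frac{c_{y+m}(s)}{c_y(s)}=\frac{F_{i,m}(se_i+ye_j)}{F_{i,m}(ye_j)}\approx\frac{F_{i,m}(se_i)}{F_{i,m}(0)}=\frac{c_m(s)}{c_0(s)}.$$

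Insert (10) and average over $s$. Distinct characters have mean-square distance two. Hence $\lambda(m)=k_m-k_0$ satisfies

$$\Pr\big(\lambda(y+m)\ne\lambda(y)+\lambda(m)\big)=O(\delta)\qquad\text{for every }y,m.\tag{11}$$

We now use the Blum–Luby–Rubinfeld theorem [13], in the form given in [16, Chapter 2]. If a map between finite groups violates the homomorphism identity on a fraction $\eta$ of pairs, it differs from some homomorphism on at most a fraction $6\eta$ of points.

Applied to each realization, this gives a random $\vartheta\in\mathbb Z_M$ such that $\Pr(\lambda(y)\ne\vartheta y)=O(\delta)$ for an independent uniform $y$. Combining this with (11) gives $\Pr(\lambda(m)\ne\vartheta m)=O(\delta)$ for every fixed $m$.

To identify $\vartheta$, use the two-point relations

$$\beta(x+e_j)\approx\beta(x)w_i(x),\qquad w_i(se_i)\approx\zeta^sw_i(0).$$

They imply $c_1(s)/c_0(s)\approx\zeta^s$ for every $s$. Thus $\lambda(1)=1$, and hence $\vartheta=1$, outside an event of probability $O(\delta)$. Together with (8) and (10), this proves

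$$F_{i,m}(x)\approx\zeta^{mx_i}F_{i,m}(0).\tag{12}$$

*Step 4: arbitrary times.* Fix $t\le T_0$. For $c\in\{0,1\}^3$, put $x^c=\lfloor t\alpha\rfloor+c$ modulo $M$. For the flow, $X_t=X_0+x^c$, where the carry $c_j$ equals one exactly when $\varphi_j(t)$ is smaller than the fractional part of $t\alpha_j$.

Let $c(Y)$ be the result of this test with $\varphi_j$ replaced by $\lfloor q\varphi_j\rfloor/q$. It is a function of the label, and $c(Y_t)$ differs from the true carry with probability at most $3\delta$. By the shift property, each of the following events has probability $O(\delta)$, for every $x$ and $c$:

- $c(Y_{t+\ell(x)})\ne c(Y_t)$;
- $c(Y_{t+\ell(x)})=c$, but the phase parts at times $t+\ell(x)$ and $\ell(x^c+x)$ differ.

Each event involves only two times, so the same bounds hold for $\tilde Y$. Put $\tilde c=c(\tilde Y_t)$ and take $x=0$, $me_j$ and $he_1$. Outside an event of probability $O(\delta)$,

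$$F_{i,m}[t]=F_{i,m}(x^{\tilde c}),\qquad B_h[t]=B_h(x^{\tilde c}).$$

Apply (12) and (9) to each of the eight values of $\tilde c$. Since $x^c_i$ is within one of $t\alpha_i$ modulo $M$, and $m\le2\delta M$, we have $|\zeta^{mx_i^c}-\zeta^{m\alpha_it}|\le4\pi\delta$. The first two assertions follow.

Finally, $B_h[0]/B_{h'}[0]=u_1(he_1)/u_1(h'e_1)$ involves only two times. Its mean is therefore $\mathbb E\zeta^{\kappa(h-h')}+O(\delta)=O(\delta)$, which proves the last assertion. ∎

#### 6.2.3 Counting the states

Take any model of accuracy $\varepsilon_0=\delta/n_0$ on $[0,T]$, and write its cell as $(\hat Y_t,\hat S_t)$. Fix a tag value $a$.

Applying (1) to the indicator of the tag gives

$$\Pr(\hat S_0=a,\ \hat S_t\ne a)\le\varepsilon_0/n'.\tag{13}$$

Applying (1) to indicators of cells and summing gives

$$\sum_{y,y'}\big|\hat C_{(y,a),(y',a)}(t)-C_{(y,a),(y',a)}(t)\big|\le\frac{\varepsilon_0}{n'}\Big(\sum_y\sqrt{\Pr(Y_0=y)}\Big)^2\le\frac\delta{n'}.$$

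By (13) and stationarity, the events $\{\hat S_0=a\}$ and $\{\hat S_s=\hat S_t=a\}$ have a symmetric difference of probability at most $3\varepsilon_0/n'$. Hence $\hat Y$, conditioned on $\hat S_0=a$, satisfies (7).

Choose integers $\delta M\le m_1<2\delta M$ and $0\le m_2,m_3<\delta M$. Put

$$\omega_m=\frac{2\pi}M\Big(m_1+\frac{m_2}L+\frac{m_3}{L^2}\Big),\qquad\Phi_h[t]=\sqrt{n'}\;\mathbf 1_{\{\hat S_t=a\}}\,B_h[t]\prod_{i=1}^3F_{i,m_i}[t],$$

where the factors are computed from $\hat Y$. Lemma 8 and (13) give, under the stationary law of the model,

$$\mathbb E\big|\Phi_h[t]-e^{i\omega_mt}\Phi_h[0]\big|^2=O(\delta)\qquad(0\le t\le T_0).\tag{14}$$

Also $\mathbb E|\Phi_h[0]|^2=1$, and $\mathbb E|\Phi_h[0]-\Phi_{h'}[0]|^2\ge2-O(\delta)$ for $h\ne h'$.

The Markov property turns these path functionals into functions of the state. Define $g_h(z)=\mathbb E(\Phi_h[0]\mid Z_0=z)$. The variable $\Phi_h[0]$ depends on the chain up to time $T_0$, and $\Phi_h[T_0]$ on the chain from time $T_0$ on. They are conditionally independent given $Z_{T_0}$, so

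$$\mathbb E|\Phi_h[T_0]-g_h(Z_{T_0})|^2\le\mathbb E\big|\Phi_h[T_0]-e^{i\omega_mT_0}\Phi_h[0]\big|^2=O(\delta).$$

By stationarity, $g_h(Z_0)$ is within $O(\sqrt\delta)$ of $\Phi_h[0]$ in $L^2$. The $M$ functions $g_h$ therefore lie in the unit ball and have mutual distances at least $\sqrt2-O(\sqrt\delta)$. They are supported on the states with tag $a$.

Conditioning (14) on $Z_0$ gives $\|e^{t(Q-i\omega_m)}g_h-g_h\|=O(\sqrt\delta)$ for $t\le T_0$. By Lemma 6, with $\gamma=1/T_0$, each $g_h$ is within $O(\sqrt\delta)$ of $V(\omega_m,\gamma)$.

Let $\Pi$ be the orthogonal projection onto $V(\omega_m,\gamma)$, and let $\Pi_a$ be its compression to the functions supported on tag $a$. Then $0\preceq\Pi_a\preceq I$ and $\langle g_h,(I-\Pi_a)g_h\rangle=O(\delta)$. Thus each $g_h$ is within $O(\sqrt\delta)$ of the spectral subspace $V_a$ on which $\Pi_a\succeq1/2$.

Now fix $q$ so large that the projections of the $g_h$ onto $V_a$ have mutual distances at least one. Comparing volumes of balls in this complex space gives $M\le3^{2\dim V_a}$. Summing over the tags,

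$$\dim V(\omega_m,\gamma)=\sum_a\operatorname{tr}\Pi_a\ge\frac12\sum_a\dim V_a\ge\frac{n'\log M}{4\log3}.$$

There are $(\delta M)^3$ frequencies $\omega_m$. They lie in $[\Omega,2\Omega]$ with $\Omega=2\pi\delta$, and they are separated by at least $2\pi/T_0\ge\gamma$. Proposition 5 yields

$$N\ge\frac{2\pi\delta T_0}{30000}\,(\delta M)^3\,\frac{n'\log M}{4\log3}\ge c\,nM^6\log M,$$

where $c$ is absolute because $q$ has been fixed.

Given a large $K$, choose the largest multiple $M$ of $q$ with $6q^5M^3\le K$. By (6), a model accurate on $[0,K\tau]$ is accurate on $[0,T]$. Since $M^3\asymp K$, Theorem 1(b) follows. ∎

The flow is not ergodic, but this is inessential. Resampling its state from the invariant measure at rate $\varepsilon_0/(2T)$ changes $P(t)$ by at most $\varepsilon_0/2$ on $[0,T]$. The resulting process relaxes on a timescale of order $T$ and satisfies (2) with $\tau/2$. The lower bound holds for it at accuracy $\varepsilon_0/2$, so the all-time statement of Theorem 3 also has the optimal order.

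## 7. Conclusions

The problem posed in [1], of finding a generator that respects transition probabilities across many timescales, can be solved with a guarantee for every stationary system whose cells have a positive residence timescale. The generator has nonnegative rates and exact cell probabilities. Its size is $O(nK^2\log(nK))$ at fixed accuracy, and some flows require order $nK^2\log K$. In particular, no choice of rates on one state per cell can provide such a guarantee. Even two incommensurate oscillations can require order $T^{4/3}$ states.

Several questions remain. The constants $n_0$ and $1/\varepsilon_0$ in our lower bound are large, and we do not know the worst-case order for a two-cell partition. We do not claim that the power $\varepsilon^{-5}$ is optimal. The partition has been taken as given, and the construction has not been tested numerically. Since particular systems may need far fewer states than the worst case, a useful next step is a construction that adapts its size to the data.

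## References

1. L. T. Giorgini, A. N. Souza, P. J. Schmid, *Reduced Markovian models of dynamical systems*, arXiv:2308.10864.
2. D. T. Crommelin, E. Vanden-Eijnden, *Fitting timeseries by continuous-time Markov chains: a quadratic programming approach*, J. Comput. Phys. 217 (2006).
3. M. Sarich, F. Noé, C. Schütte, *On the approximation quality of Markov state models*, Multiscale Model. Simul. 8 (2010).
4. M. Fornace, M. Lindsey, *An approximation theory for Markov chain compression*, arXiv:2506.22918.
5. M. Aznagulov, *How many states does an exact relaxation model need? Sharp state complexity and geometric obstructions for reversible chains*, arXiv:2611.27406.
6. I. Kontoyiannis, S. P. Meyn, *Approximating a diffusion by a hidden Markov model*, arXiv:0906.0259.
7. D. A. Spielman, N. Srivastava, *Graph sparsification by effective resistances*, SIAM J. Comput. 40 (2011).
8. J. A. Tropp, *An introduction to matrix concentration inequalities*, Found. Trends Mach. Learn. 8 (2015).
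9. N. Dmitriev, E. Dynkin, *On characteristic roots of stochastic matrices*, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946).
10. N. Ohga, S. Ito, A. Kolchinsky, *Thermodynamic bound on the asymmetry of cross-correlations*, Phys. Rev. Lett. 131, 077101 (2023).
11. D. Aldous, L. Shepp, *The least variable phase type distribution is Erlang*, Stochastic Models 3 (1987).
12. M. Baumann, C. Linnhoff-Popien, *Can one hear the size of a clock?*, arXiv:2611.10252.
13. M. Blum, M. Luby, R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. Syst. Sci. 47 (1993).
14. J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.
15. M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi, M. Sudan, *Linearity testing in characteristic two*, IEEE Trans. Inf. Theory 42 (1996).
16. O. Goldreich, *Introduction to Property Testing*, Cambridge University Press, 2017.
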